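\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bl}{{\boldsymbol{l}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mix}{\mathrm{mix}}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Constants for Sampling Numbers of Weighted Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much can be lost in $L_2$-approximation on Hilbert spaces when only function values may be used. If the approximation numbers $a_n$ are asymptotic to $Cn^{-s}(\ln n)^\beta$ with $s>1/2$, then the sampling numbers satisfy $\limsup g_n/a_n\le\gamma_s$ with an explicit constant $\gamma_s$. For example, $\gamma_1=\pi$. This constant is optimal, already among the equivalent norms of any fixed periodic Sobolev space of mixed smoothness $s$. We also show that the best oversampling constant in the inequality of Dolbeault, Krieg and Ullrich is $4$.
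\end{abstract}

\section{Introduction}

Let $H$ be a separable Hilbert space of functions with continuous point evaluations, and suppose that the embedding of $H$ into $L_2$ has square summable singular numbers $\sigma_1\ge\sigma_2\ge\dots$. These coincide with the approximation numbers $a_n(H)$, which describe the best approximation from arbitrary linear functionals. The sampling numbers $g_n(H)$ describe the best approximation from $n$ function values. Our model case is the space $F_\omega(\T^d)$ defined by a weight $\omega$ on the Fourier coefficients, in particular the Sobolev space $H^{s,r}_{\mix}(\T^d)$ of dominating mixed smoothness.

Dolbeault, Krieg and Ullrich \cite{DKU} proved that there is an absolute constant $c$ with
\begin{equation}\label{dku}
g_{cm}(H)^2\le\frac1m\sum_{k>m}\sigma_k^2,\qquad m\in\N .
\end{equation}
Hence $g_n$ and $a_n$ have the same order as soon as $a_n$ decays like a power $n^{-s}$, $s>1/2$. This leaves two questions. What is the best $c$ in \eqref{dku}? And how large can $g_n/a_n$ be in the limit? We answer both.

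First, for all $0\le m<n$ we have
\begin{equation}\label{main1}
g_n(H)\le\frac{1}{\sqrt n-\sqrt m}\Big(\sum_{k>m}\sigma_k^2\Big)^{1/2},
\end{equation}
and the factor on the right is asymptotically optimal whenever $m/n\to\theta\in(0,1)$. In particular, the smallest possible constant in \eqref{dku} is $c=4$.

Second, if $a_n(H)\sim Cn^{-s}(\ln n)^\beta$ with $s>1/2$ and $\beta\ge0$, then
\begin{equation}\label{main2}
\limsup_{n\to\infty}\frac{g_n(H)}{a_n(H)}\le\gamma_s:=\sqrt{2s-1}\,\bigg(\frac{\pi}{(2s-1)\sin\frac{\pi}{2s}}\bigg)^{s}.
\end{equation}
This constant cannot be lowered. For every $d\in\N$ and $\varepsilon>0$ there is an equivalent, translation invariant Hilbert norm on $H^{s,r}_{\mix}(\T^d)$ to which \eqref{main2} applies and for which
\begin{equation}\label{main3}
\liminf_{n\to\infty}\frac{g_n}{a_n}\ge\gamma_s-\varepsilon .
\end{equation}
The norm is obtained by multiplying the weight by a periodic sequence in one variable. We have $\gamma_1=\pi$ and $\gamma_2=2\pi^2/(3\sqrt3)$. Moreover $\gamma_s\sim(2s-1)^{-1/2}$ as $s\downarrow1/2$ and $\gamma_s\sim\sqrt{2es}$ as $s\to\infty$. So there are spaces of arbitrarily high smoothness on which every choice of points loses a factor of order $\sqrt s$. For the unmodified norm of $H^{s,r}_{\mix}(\T^d)$ we obtain the upper bound \eqref{main2}, but we do not determine the limit of $g_n/a_n$.

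Let us describe the earlier work. Krieg and Ullrich \cite{KU21} showed that $g_n$ and $a_n$ have the same polynomial order, and Nagel, Sch\"afer and Ullrich \cite{NSU} proved \eqref{dku} up to a logarithm. Constructive versions, smaller constants and smaller oversampling factors are the subject of \cite{BSU,CD,BD}. Lower bounds which match \eqref{dku} up to unspecified or non-optimal constants are due to Hinrichs, Krieg, Novak and Vyb\'iral \cite{HKNV} and to Krieg and Vyb\'iral \cite{KV}. Recent surveys are \cite{DT,KU26}. To our knowledge, matching constants have not been obtained before. For $s$-numbers, in contrast, many asymptotic constants are known, see K\"uhn, Sickel and Ullrich \cite{KSU14,KSU15} and Nguyen, Nguyen and Sickel \cite{NNS}.

Our setting and the form of our results parallel those of \cite{NNS}. There an embedding is replaced by a diagonal operator, its $s$-numbers are expressed by a one-parameter extremal formula in the rearranged weight, and the asymptotic constant is read off from the counting function of the weight. Sampling numbers are not invariant under rearrangement, so no such formula can hold for every weight. We show that one holds for the worst arrangement. The formula is
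\begin{equation}\label{formula}
\sup_{t\ge0}\bigg[\,n\Big(\sum_{k}\frac{\sigma_k^2}{1+t\sigma_k^2}\Big)^{-1}-t\bigg].
\end{equation}

That $g_n^{-2}$ is at least \eqref{formula} follows from the barrier method of Batson, Spielman and Srivastava \cite{BSS,SS}, which is also the tool in \cite{BSU,CD,BD}. We use a single barrier and apply it directly to the space of functions vanishing at the points already chosen. For matrices, closely related bounds were derived from interlacing polynomials by Ravichandran \cite{Ra} and by Cai, Xu and Xu \cite{CXX}.

The main new ingredient is the converse. The functions vanishing on a given set are invariant under multiplication by characters. For a suitable arrangement of the weight, this invariance forces a Riccati inequality for the diagonal of a resolvent, whatever the points are. Resolvent identities derived from an invariance are familiar from random matrix theory \cite{PV}, and \eqref{formula} is a spectral edge of the type found by Marchenko and Pastur \cite{MP}. In this sense our lower bound is an analogue of the Alon--Boppana theorem \cite{Ni}. Its proof is deterministic and uses none of these results.

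Section \ref{prelim} contains the definitions. Upper bounds for general spaces are proved in Section \ref{upper}, and matching lower bounds on the torus in Section \ref{lower}. In Section \ref{sobolev} we apply both to Sobolev spaces.

\medskip\noindent
{\bf Notation.} The torus $\T^d=[0,2\pi]^d$ carries the normalized Lebesgue measure. Vectors in $\Z^d$ and $\T^d$ are set in boldface, and $\be_1=(1,0,\dots,0)$. We write $\|f|Y\|$ for the norm of $f$ in $Y$, $|X|$ for the number of elements of a finite set, and $x_n\sim y_n$ if $x_n/y_n\to1$. For Hermitian matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

\section{Sampling numbers and function spaces}\label{prelim}

\subsection{Sampling numbers}

Let $(\Omega,\mu)$ be a measure space. A separable Hilbert space $H$ of measurable functions $\Omega\to\C$ is called \emph{admissible} if point evaluations are continuous on $H$ and $id:H\to L_2=L_2(\Omega,\mu)$ is a non-zero Hilbert--Schmidt operator. Its singular numbers are denoted by $\sigma_n=a_n(H)$. The $n$th sampling number is
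\[
g_n(H):=\inf_{\substack{x_1,\dots,x_n\in\Omega\\ \varphi:\,\C^n\to L_2}}\ \sup_{\|f|H\|\le1}\big\|f-\varphi(f(x_1),\dots,f(x_n))\,\big|L_2\big\| .
\]
We shall use the standard identity
\begin{equation}\label{radius}
g_n(H)=\inf_{|X|\le n}\ \sup\big\{\|f|L_2\|:\ \|f|H\|\le1,\ f|_X=0\big\}.
\end{equation}
Here ``$\ge$'' holds because $f$ and $-f$ give the same data if $f|_X=0$. For ``$\le$'' one takes the interpolant of minimal norm, whose error is the orthogonal projection of $f$ onto $\{h\in H:h|_X=0\}$. So all upper bounds below are achieved by linear methods.

\subsection{Function spaces}

A \emph{weight} is a function $\omega:\Z^d\to(0,\infty)$ with $\sum_\bk\omega(\bk)^{-2}<\infty$. The space $F_\omega(\T^d)$ consists of the continuous functions with
\[
\|f|F_\omega(\T^d)\|^2:=\sum_{\bk\in\Z^d}\omega(\bk)^2|\hat f(\bk)|^2<\infty .
\]
It is admissible. Its embedding into $L_2(\T^d)$ is unitarily equivalent to a diagonal operator, and $(\sigma_n)$ is the non-increasing rearrangement of $(1/\omega(\bk))$, see \cite[Section 2]{NNS}.

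Our assumption on the decay is
\begin{equation}\label{reg}
\sigma_n\sim C\,n^{-s}(\ln n)^\beta\qquad\text{with } C>0,\ s>1/2,\ \beta\ge0 .
\end{equation}
For the counting function $N_\omega(T):=|\{\bk:\omega(\bk)\le T\}|$ this is equivalent to $N_\omega(T)\sim(CT)^{1/s}(s^{-1}\ln T)^{\beta/s}$. In particular,
\begin{equation}\label{count}
N_\omega(\lambda T)\sim\lambda^{1/s}N_\omega(T)\qquad(T\to\infty)
\end{equation}
for every $\lambda>0$.

\section{Upper bounds in terms of singular numbers}\label{upper}

\begin{theorem}\label{thm-up}
Let $H$ be admissible. For all $n\in\N$ and $t\ge0$ we have
\[
g_n(H)^{-2}\ge n\Big(\sum_{k=1}^\infty\frac{\sigma_k^2}{1+t\sigma_k^2}\Big)^{-1}-t .
\]
\end{theorem}

\begin{proof}
{\it Step 1.} A closed subspace $V\subset H$ has an orthonormal basis $(e_j)$ that is also orthogonal in $L_2$. Put $\lambda_j=\|e_j|L_2\|^2$ and $\lambda(V)=\max_j\lambda_j$, with $\lambda(\{0\})=0$. For real $\ell$ with $\ell\lambda(V)<1$, the form
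\[
[f,g]_\ell:=\langle f,g\rangle_H-\ell\langle f,g\rangle_{L_2}
\]
is an equivalent inner product on $V$. Let
\[
\Phi(V,\ell):=\sum_j\frac{\lambda_j}{1-\ell\lambda_j}
\]
be the squared Hilbert--Schmidt norm of $id:(V,[\cdot,\cdot]_\ell)\to L_2$. We claim the following. If $\delta>0$ and $\delta\Phi(V,\ell)<1$, then there is $x\in\Omega$ such that $V_x:=\{f\in V:f(x)=0\}$ satisfies
\begin{equation}\label{step}
(\ell+\delta)\lambda(V_x)<1\qquad\text{and}\qquad\Phi(V_x,\ell+\delta)\le\Phi(V,\ell).
\end{equation}

{\it Step 2.} Proof of the claim. We may assume $\lambda(V)>0$. Put $\xi_j=\lambda_j/(1-\ell\lambda_j)$. Since $\delta\xi_j<1$, we have $(\ell+\delta)\lambda(V)<1$, which gives the first part of \eqref{step} for every $x$.

The functions $v_j=(1-(\ell+\delta)\lambda_j)^{-1/2}e_j$ form an orthonormal basis for $[\cdot,\cdot]_{\ell+\delta}$. The numbers $\zeta_j=\|v_j|L_2\|^2$ satisfy $\zeta_j=\xi_j+\delta\xi_j\zeta_j$. Evaluation at $x$ is represented by $k_x=\sum_j\overline{v_j(x)}\,v_j$, and $V_x$ is the orthogonal complement of $k_x$. So for $k_x\neq0$
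\[
\Phi(V_x,\ell+\delta)=\sum_j\zeta_j-\frac{\sum_j\zeta_j|v_j(x)|^2}{\sum_j|v_j(x)|^2}.
\]
The integrals of the numerator and the denominator over $\Omega$ are $\sum\zeta_j^2$ and $\sum\zeta_j$. Hence there is an $x$ with $k_x\ne0$ for which the quotient is at least $\sum\zeta_j^2/\sum\zeta_j$. Furthermore,
\[
\sum_j\xi_j\sum_j\zeta_j^2-\sum_j\xi_j\zeta_j\sum_j\zeta_j=\delta\sum_{i<j}\xi_i\xi_j(\zeta_i-\zeta_j)^2\ge0 .
\]
Together with $\delta\sum\xi_j<1$ this yields
\[
\sum_j\zeta_j-\sum_j\xi_j=\delta\sum_j\xi_j\zeta_j\le\sum_j\zeta_j^2\Big/\sum_j\zeta_j ,
\]
and \eqref{step} follows.

{\it Step 3.} Start with $V=H$, $\ell=-t$ and any positive $\delta<1/\Phi(H,-t)$, and apply \eqref{step} $n$ times. We get $n$ points such that the space $V_n$ of functions vanishing at all of them satisfies $(n\delta-t)\lambda(V_n)<1$. By \eqref{radius}, $g_n(H)^2\le\lambda(V_n)$. Now let $\delta\uparrow1/\Phi(H,-t)$.
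\end{proof}

\begin{cor}\label{cor-tail}
Inequality \eqref{main1} holds for every admissible $H$ and all integers $0\le m<n$.
\end{cor}

\begin{proof}
Put $\Sigma=\sum_{k>m}\sigma_k^2$. For $m=0$ take $t=0$. For $m\ge1$ the sum in Theorem \ref{thm-up} is at most $m/t+\Sigma$. Choose $t=\sqrt m(\sqrt n-\sqrt m)/\Sigma$ if $\Sigma>0$, and let $t\to\infty$ if $\Sigma=0$.
\end{proof}

The constant $\gamma_s$ comes from an elementary extremal problem. With $\alpha=1/(2s)$ we have $\int_0^\infty(y^{2s}+t)^{-1}\dd y=\frac{\pi\alpha}{\sin\pi\alpha}\,t^{\alpha-1}$. Therefore, for $\ell>0$,
\begin{equation}\label{extremal}
\min_{t>0}\int_0^\infty\frac{t+\ell}{y^{2s}+t}\dd y=(\gamma_s^2\,\ell)^{\alpha},
\end{equation}
and the minimum is attained at $t=(2s-1)\ell$.

\begin{theorem}\label{thm-asym}
Let $H$ be admissible and assume \eqref{reg}. Then
\[
\limsup_{n\to\infty}\frac{g_n(H)}{a_n(H)}\le\gamma_s .
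\]
\end{theorem}

\begin{proof}
Let $\ell=\gamma_s^{-2}$, $t_0=(2s-1)\ell$ and $t=t_0\sigma_n^{-2}$. Then
\[
\frac1{n\sigma_n^2}\sum_k\frac{\sigma_k^2}{1+t\sigma_k^2}
=\int_0^\infty\frac{\mathrm{d}y}{(\sigma_n/\sigma_{\lceil ny\rceil})^2+t_0}
\ \longrightarrow\ \int_0^\infty\frac{\mathrm{d}y}{y^{2s}+t_0}=\frac1{t_0+\ell}
\]
by \eqref{extremal}. Dominated convergence applies because $\sigma_n/\sigma_k\ge c\,(k/n)^s(1+\ln(k/n))^{-\beta}$ for $k\ge n\ge3$ and some $c>0$. Theorem \ref{thm-up} gives $\liminf\sigma_n^2/g_n(H)^2\ge\ell$.
\end{proof}

\section{Lower bounds for weighted spaces on the torus}\label{lower}

\subsection{A periodic arrangement of the weight}

Let $q\ge2$, $D$ and $L$ be natural numbers, and put $M=qL$ and $P=M^D$. For $k\in\Z$ let $k^{(0)},\dots,k^{(D-1)}$ be the digits of $k\bmod P$ in base $M$. The \emph{level} of $k$ is
\[
z(k):=\big|\{j:\ q\text{ does not divide }k^{(j)}\}\big| .
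\]
The level of $\bk\in\Z^d$ is that of $k_1$. A \emph{segment} is a set
\[
\{(mP+i,k_2,\dots,k_d):\ 0\le i<P\},\qquad m,k_2,\dots,k_d\in\Z .
\]
In every segment the proportion of frequencies of level $i$ is
\[
p_i=\binom Di\Big(1-\frac1q\Big)^i\Big(\frac1q\Big)^{D-i}.
\]
We put $u_i=p_0+\dots+p_i$ and $u(k)=u_{z(k)}$. The function $u:\Z\to(0,1]$ is $P$-periodic.

The point of this construction is an asymmetry. Suppose we add $h\in\{1,\dots,q-1\}$ to a given digit. If the digit is divisible by $q$, the level goes up for every $h$. In any case, the level goes down for at most one $h$.

\begin{prop}\label{key}
Let $\psi:[0,1]\to[0,\infty)$ be non-decreasing and Lipschitz continuous with $\psi(0)=0$. Let $c_0,\varepsilon>0$ and $0<\delta\le\ell$, and put
\[
\nu(c):=\inf_{t>0}\int_0^1\frac{t+\ell}{c\,\psi(y)+t}\dd y,\qquad c>0 .
\]
Then $q,D,L$ can be chosen such that the following holds. Let $\Gamma$ be a finite union of segments, let $c:\Gamma\to(0,c_0]$ be constant on each segment, and let $X\subset\T^d$ satisfy
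\[
|X|<\sum_{\bk\in\Gamma}\big(\nu(c(\bk))-\varepsilon\big).
\]
Then there is a trigonometric polynomial $f$ with frequencies in $\Gamma$ such that $f|_X=0$ and
\begin{equation}\label{fool}
\sum_{\bk\in\Gamma}c(\bk)\,\psi(u(k_1))\,|\hat f(\bk)|^2<(\ell+\delta)\,\|f|L_2(\T^d)\|^2 .
\end{equation}
\end{prop}

\begin{proof}
Letting $t\to\infty$ shows that $\nu\le1$.

{\it Step 1.} Choice of the parameters. Put $\Lambda=\ell+c_0\operatorname{Lip}(\psi)$. Let $\varsigma=\sqrt{D(q-1)}/q$ be the standard deviation of the distribution $(p_i)$. With a further parameter $K\ge2$ define
\[
\kappa:=\frac{2K\Lambda}{(q-1)\delta^2}+\frac{4K\Lambda^2}{\varsigma\,\delta^3}+\frac{Dq^D}{\delta\sqrt L}.
\]
For fixed $q$ we have $\varsigma\max_ip_i\to(2\pi)^{-1/2}$ as $D\to\infty$, by the local limit theorem. So we can choose $K$, $q$, $D$ and $L$ large, in this order, such that
\begin{equation}\label{par1}
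\max_ip_i\le\varsigma^{-1},\qquad\Lambda(K^{-2}+\varsigma^{-1})\le\delta/2,\qquad\kappa\le1/3
\end{equation}
and
\begin{equation}\label{par2}
\Lambda(1+8\delta^{-2})\kappa^{1/3}+\big(2K^{-2}+\varsigma^{-1}+L^{-1/2}\big)(1+2\Lambda/\delta)\le\varepsilon .
\end{equation}
Let $I$ be the interval of all levels $i$ with $|i-D(1-1/q)|\le K\varsigma$. By Chebyshev's inequality, $\sum_{i\notin I}p_i\le K^{-2}$.

{\it Step 2.} A trace identity. Let $V\subset\C^\Gamma$ be the space of coefficient vectors of the polynomials vanishing on $X$. Let $A$ be the diagonal matrix with entries $A_\bk=c(\bk)\psi(u(k_1))-\ell$, so that $|A_\bk|\le\Lambda$. Suppose that no $f$ as claimed exists. Then $v^*Av\ge\delta\,v^*v$ for all $v\in V$.

If a Hermitian matrix $A'$ is positive definite on a subspace $W$, we write
\[
R(A',W):=\sum_mv_mv_m^*,
\]
where $(v_m)$ is a basis of $W$ that is orthonormal for the form $v^*A'v$. This matrix is the inverse of the compression of $A'$ to $W$, extended by zero. It does not depend on the basis, and it increases with $W$.

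Put $R=R(A,V)$. Then $R\succeq0$, $\|R\|\le1/\delta$ and $\tr(AR)=\dim V\ge|\Gamma|-|X|$. Hence
\begin{equation}\label{trace}
|X|\ge\sum_{\bk\in\Gamma}(1-A_\bk R_{\bk\bk}).
\end{equation}

{\it Step 3.} Modulation. Fix $0\le j<D$ and $1\le h<q$. Let $\pi=\pi_{j,h}$ be the permutation of $\Gamma$ that preserves each segment and replaces the digit $k_1^{(j)}$ by $k_1^{(j)}+h\bmod M$. Let $S$ be the unitary matrix that maps the unit vector with index $\bk$ to the one with index $\pi\bk$.

If $v\in V$ vanishes at all $\bk$ with $k_1^{(j)}\ge M-h$, then $S$ multiplies the corresponding polynomial by $e^{\mathrm{i}hM^jx_1}$, and so $Sv\in V$. There are at most $|\Gamma|/L$ such frequencies. Thus $V_0=V\cap S^{-1}V$ has codimension at most $|\Gamma|/L$ in $V$, and therefore also in $S^{-1}V$.

Put $A'=S^*AS$ and $\Delta=A'-A$. The matrix $\Delta$ is diagonal with entries $\Delta_\bk=A_{\pi\bk}-A_\bk$. Since $\pi$ changes the level by at most one, \eqref{par1} gives
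\[
\|\Delta\|\le\eta:=\Lambda/\varsigma\le\delta/2 .
\]
So the form of $A'$ is bounded below by $\delta$ on $S^{-1}V$ and by $\delta/2$ on $V$. Extending an $A'$-orthonormal basis of $V_0$ to $S^{-1}V$ we find
\[
S^*RS=R(A',S^{-1}V)=R(A',V_0)+Y\preceq R(A',V)+Y ,
\]
where $Y=Y^{j,h}\succeq0$ and $\tr Y\le|\Gamma|/(L\delta)$. By the resolvent identity on $V$,
\[
R(A',V)=R-R\Delta R+R\Delta R(A',V)\Delta R ,
\]
and the last term has norm at most $2\eta^2/\delta^3$. Taking diagonal entries we arrive at
\begin{equation}\label{ward}
R_{\pi\bk,\pi\bk}\le R_{\bk\bk}-\sum_{\bl\in\Gamma}|R_{\bk\bl}|^2\Delta_\bl+\frac{2\eta^2}{\delta^3}+Y_{\bk\bk}.
\end{equation}

{\it Step 4.} A Riccati inequality. Fix a segment $B\subset\Gamma$, on which $c$ is constant, and put $w_i=c\,\psi(u_i)$. Let $B_i$ be the set of frequencies of level $i$ in $B$, and let $\rho_i\in[0,1/\delta]$ be the mean value of $R_{\bk\bk}$ over $B_i$.

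Let $i<D$. We average \eqref{ward} over all triples $(\bk,j,h)$ with $\bk\in B_i$, $q\mid k_1^{(j)}$ and $1\le h<q$. Each $\bk\in B_i$ occurs in $(D-i)(q-1)$ triples, and each element of $B_{i+1}$ occurs $i+1$ times as $\pi_{j,h}\bk$. So the averages of $R_{\bk\bk}$ and $R_{\pi\bk,\pi\bk}$ are $\rho_i$ and $\rho_{i+1}$.

For these triples $\Delta_\bk=w_{i+1}-w_i\ge0$. For fixed $j$ and any $\bl\in\Gamma$, the entry $\Delta_\bl$ is negative for at most one $h$, so its average over $h$ is at least $-\eta/(q-1)$. Moreover $\sum_\bl|R_{\bk\bl}|^2\le\delta^{-2}$, and the mean of $R_{\bk\bk}^2$ over $B_i$ is at least $\rho_i^2$. Consequently
\begin{equation}\label{riccati}
\rho_{i+1}\le\rho_i-(w_{i+1}-w_i)\rho_i^2+e_i,\qquad e_i:=\frac{\eta}{(q-1)\delta^2}+\frac{2\eta^2}{\delta^3}+y_i ,
\end{equation}
where $y_i\ge0$ is the average of $Y^{j,h}_{\bk\bk}$ over the triples.

Since $|B_i|\ge q^{-D}P$, we have
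\[
\sum_{i<D}y_i\le y(B):=\frac{q^D}{(q-1)P}\sum_{j,h}\sum_{\bk\in B}Y^{j,h}_{\bk\bk}.
\]
The mean of $y(B)$ over the $|\Gamma|/P$ segments is at most $Dq^D/(L\delta)$. Call $B$ \emph{good} if $y(B)\le Dq^D/(\delta\sqrt L)$. The proportion of segments that are not good is at most $L^{-1/2}$. There are at most $2K\varsigma$ indices $i$ with $i,i+1\in I$, so on a good segment
\begin{equation}\label{errors}
\sum_{i,\,i+1\in I}e_i\le\kappa .
\end{equation}

{\it Step 5.} Let $B$ be good. Call $i\in I$ \emph{low} if $w_i<\ell$, and \emph{high} otherwise. Put $t_i=\rho_i^{-1}-w_i\in(-\infty,\infty]$, and let $t$ be the maximum of $t_i$ over the low levels. For $i_0=\min I$ we have $w_{i_0}\le\Lambda(K^{-2}+\varsigma^{-1})\le\delta/2$. Hence $i_0$ is low and $t\ge\delta/2$. We claim that
\begin{equation}\label{compare}
\rho_i\ge\frac1{w_i+t}\quad(i\text{ low}),\qquad
\rho_i\le\frac1{w_i+t}+(1+8\delta^{-2})\kappa^{1/3}\quad(i\text{ high}).
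\end{equation}

The first inequality holds by the definition of $t$. For the second we may assume $\rho_i>\kappa^{1/3}$. By \eqref{riccati} and \eqref{errors}, every $m\in I$ with $m\le i$ then satisfies $\rho_m\ge\rho_i-\kappa\ge\kappa^{1/3}/2$. In particular $t$ is finite. For $m<i$, convexity of $x\mapsto1/x$ and \eqref{riccati} give
\[
\frac1{\rho_{m+1}}-\frac1{\rho_m}\ge\frac{\rho_m-\rho_{m+1}}{\rho_m^2}\ge w_{m+1}-w_m-4\kappa^{-2/3}e_m .
\]
Summing from the low level at which $t$ is attained, we get $\rho_i^{-1}\ge w_i+t-4\kappa^{1/3}$. Multiplication by $\rho_i/(w_i+t)\le2\delta^{-2}$ proves \eqref{compare}.

{\it Step 6.} Put $\phi(y)=(t+\ell)/(c\psi(y)+t)$, and $\phi=1$ if $t=\infty$. This function is non-increasing, takes values in $[0,1+2\Lambda/\delta]$, and has integral at least $\nu(c)$ over $[0,1]$. Since $w_i-\ell$ is negative for low levels and non-negative for high levels, \eqref{compare} implies
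\[
1-(w_i-\ell)\rho_i\ge\phi(u_i)-\Lambda(1+8\delta^{-2})\kappa^{1/3},\qquad i\in I .
\]
For all other levels, and also on segments that are not good, the left-hand side is at least $-\Lambda/\delta$. Finally,
\[
\sum_{i\in I}p_i\phi(u_i)\ge\int_0^1\phi(y)\dd y-(K^{-2}+\varsigma^{-1})(1+2\Lambda/\delta).
\]
We insert these estimates into \eqref{trace}, sum over all segments and use \eqref{par2}. The result is $|X|\ge\sum_{\bk\in\Gamma}(\nu(c(\bk))-\varepsilon)$, contrary to the assumption.
\end{proof}

\subsection{The optimal oversampling constant}

\begin{theorem}\label{thm-tail}
Let $d\in\N$, and let $m=m(n)$ satisfy $m/n\to\theta\in(0,1)$. Then
\[
\lim_{n\to\infty}\ \sup_\omega\ \frac{(\sqrt n-\sqrt m)^2\,g_n(F_\omega(\T^d))^2}{\sum_{k>m}\sigma_k^2}=1 ,
\]
where the supremum is taken over all weights on $\Z^d$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor-tail} only the lower bound has to be shown.

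{\it Step 1.} Fix $0<\theta_1<\theta_2<\theta$ and $\lambda>(1-\sqrt{\theta_1})^2$. For $b>1$ let $\psi$ be $0$ on $[0,\theta_1/b]$, $1$ on $[\theta_2/b,1]$ and linear in between. Put $\ell=\lambda/b$. Substituting $t=v/b$ we obtain
\[
b\,\nu(1)\ge\inf_{v>0}\,(v+\lambda)\Big(\frac{\theta_1}{v}+\frac{b-\theta_1}{b+v}\Big).
\]
The expression on the right is at least $\frac{b-1}{b+4}(\sqrt{\theta_1}+\sqrt\lambda)^2$ for $v\le4$, and at least $4\,\frac{b-1}{b+4}$ for $v\ge4$. So we can fix $b$ with $\nu(1)>1/b$. Let $0<\delta\le\ell$, and apply Proposition \ref{key} with $c_0=1$ and $\varepsilon=(\nu(1)-1/b)/2$.

{\it Step 2.} Let $\Gamma$ be a union of segments with $bn\le|\Gamma|\le bn+P$, and let $c=1$. Define $\omega(\bk)^2=\psi(u(k_1))+\delta$ on $\Gamma$, and extend $\omega$ so that $\sum_{\bk\notin\Gamma}\omega(\bk)^{-2}\le1$. Since $|\Gamma|(\nu(1)-\varepsilon)>n$, it follows from \eqref{fool} and \eqref{radius} that
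\[
g_n(F_\omega(\T^d))^{-2}\le\ell+2\delta .
\]
At most $\theta_2|\Gamma|/b$ frequencies in $\Gamma$ have $\psi(u(k_1))<1$, and this number is at most $m$ for large $n$. Hence $\sum_{k>m}\sigma_k^2\le|\Gamma|+1$. The limit inferior of the supremum in the theorem is therefore at least $(1-\sqrt\theta)^2/(\lambda+2b\delta)$. Now let $\delta\to0$, then $\lambda\downarrow(1-\sqrt{\theta_1})^2$, and then $\theta_1\uparrow\theta$.
\end{proof}

\begin{cor}
Let $c>0$. The inequality $g_{\lceil cm\rceil}(H)^2\le\frac1m\sum_{k>m}\sigma_k^2$ holds for all admissible $H$ and all $m\in\N$ if and only if $c\ge4$.
\end{cor}

\begin{proof}
For $c\ge4$ use Corollary \ref{cor-tail}. For $1<c<4$, Theorem \ref{thm-tail} shows that the supremum of the quotient of the two sides tends to $(\sqrt c-1)^{-2}>1$. The case $c\le1$ follows by monotonicity of $g_n$.
\end{proof}

\subsection{The optimal asymptotic constant}

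We say that a weight $\omega$ \emph{varies slowly in the first variable} if
\begin{equation}\label{slow1}
\lim_{K\to\infty}\ \sup_{|k_1|\ge K}\Big|\frac{\omega(\bk+\be_1)}{\omega(\bk)}-1\Big|=0
\end{equation}
and, for every fixed $K$,
\begin{equation}\label{slow2}
\big|\{\bk:\ \omega(\bk)\le T,\ |k_1|\le K\}\big|=o(N_\omega(T))\qquad(T\to\infty).
\end{equation}

\begin{theorem}\label{thm-sharp}
Let $\omega$ be a weight that satisfies \eqref{reg} and varies slowly in the first variable. For every $\varepsilon>0$ there is a periodic sequence $\chi:\Z\to(0,1]$ such that $\widetilde\omega(\bk):=\chi(k_1)\,\omega(\bk)$ satisfies \eqref{reg} with the same $s$ and $\beta$, and
\[
\gamma_s-\varepsilon\le\liminf_{n\to\infty}\frac{g_n(F_{\widetilde\omega}(\T^d))}{a_n(F_{\widetilde\omega}(\T^d))}
\le\limsup_{n\to\infty}\frac{g_n(F_{\widetilde\omega}(\T^d))}{a_n(F_{\widetilde\omega}(\T^d))}\le\gamma_s .
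\]
\end{theorem}

\begin{proof}
{\it Step 1.} Definition of $\chi$. Fix $\ell>\gamma_s^{-2}$ and $0<\delta\le\ell$ with $(\ell+2\delta)^{-1/2}\ge\gamma_s-\varepsilon$. Put
\[
J_b:=\inf_{t>0}\int_0^b\frac{t+\ell}{y^{2s}+t}\dd y .
\]
The integral over $[0,2]$ tends to $\infty$ as $t\to0$ and to $2$ as $t\to\infty$. So for all $b\ge2$ the integral over $[0,b]$ is at least $3/2$ when $t$ lies outside a fixed compact subinterval of $(0,\infty)$. On this subinterval it converges uniformly, as $b\to\infty$, to the integral in \eqref{extremal}, which is at least $(\gamma_s^2\ell)^\alpha>1$. Thus we can fix $b$ with $J_b>1$ and $b^{-2s}\le\delta$.

Next we fix $0<\tau<b^{-2}$ so small that
\begin{equation}\label{tau}
J_b\ln\frac1{b^2\tau}>4+\ln\frac1\tau ,
\end{equation}
and put $b'=1/(b\tau)>b$. We apply Proposition \ref{key} with $\psi(y)=y^{2s}$, $c_0=(b')^{2s}$ and with $1/b'$ in place of $\varepsilon$. With the resulting function $u$ define
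\[
\chi(k):=\max(u(k),\tau)^s .
\]

{\it Step 2.} Counting. Let $\omega^+(\bk)$ and $\omega^-(\bk)$ be the maximum and the minimum of $\omega$ on the segment containing $\bk$. Let $\lambda>1$. By \eqref{slow1} there is a $K$ such that $\omega^+\le\lambda\omega^-$ on every segment not contained in $\{|k_1|\le K\}$. By \eqref{slow2}, the remaining segments that meet $\{\omega\le T\}$ contain $o(N_\omega(T))$ frequencies in total. Hence
\[
N_{\omega^+}(T)\le N_\omega(T)\le N_{\omega^-}(T)\le N_{\omega^+}(\lambda T)+o(N_\omega(T)).
\]
In view of \eqref{count} this implies $N_{\omega^\pm}(T)\sim N_\omega(T)$.

The number $N_{\widetilde\omega}(T)$ lies between the two sums $\sum_ip_iN_{\omega^\pm}(T\max(u_i,\tau)^{-s})$. Therefore $N_{\widetilde\omega}(T)\sim m_0N_\omega(T)$, where
\[
m_0=\sum_{i=0}^D\frac{p_i}{\max(u_i,\tau)}\le\int_0^1\frac{\mathrm{d}y}{\max(y,\tau)}=1+\ln\frac1\tau .
\]
So $\widetilde\omega$ satisfies \eqref{reg}, and the upper bound follows from Theorem \ref{thm-asym}.

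{\it Step 3.} The lower bound. Let $T=1/a_n(F_{\widetilde\omega}(\T^d))$. For large $n$,
\begin{equation}\label{nbound}
n\le N_{\widetilde\omega}(T)\le\Big(2+\ln\frac1\tau\Big)N_\omega(T).
\end{equation}
Put
\[
v(\bk)=\big(\omega^+(\bk)/T\big)^{1/s},\qquad\Gamma=\{\bk:\ b<v(\bk)\le b'\},\qquad c(\bk)=v(\bk)^{2s}.
\]
Then $\Gamma$ is a finite union of segments, and $c\le c_0$ is constant on each of them. A change of variables gives $\nu(c(\bk))\ge J_b/v(\bk)$ on $\Gamma$. By Step 2, $|\{\bk:v(\bk)\le x\}|\sim xN_\omega(T)$ for every $x>0$. Consequently
\[
\sum_{\bk\in\Gamma}\Big(\nu(c(\bk))-\frac1{b'}\Big)\ge\Big(J_b\ln\frac{b'}b-1+o(1)\Big)N_\omega(T).
\]
By \eqref{tau} and \eqref{nbound} this exceeds $n$ if $n$ is large. So for every set $X$ of at most $n$ points there is a polynomial $f$ with frequencies in $\Gamma$ that vanishes on $X$ and satisfies \eqref{fool}. On $\Gamma$ we have
\[
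\widetilde\omega(\bk)^2/T^2\le c(\bk)\big(u(k_1)^{2s}+\tau^{2s}\big)\le c(\bk)\psi(u(k_1))+\delta ,
\]
because $c(\bk)\tau^{2s}\le b^{-2s}\le\delta$. Hence $\|f|F_{\widetilde\omega}(\T^d)\|^2<(\ell+2\delta)T^2\|f|L_2(\T^d)\|^2$. By \eqref{radius} we conclude $g_n\ge(\ell+2\delta)^{-1/2}a_n$.
\end{proof}

\begin{remark}
Theorems \ref{thm-asym} and \ref{thm-sharp} also determine how many more points than linear functionals may be needed. If $b>\gamma_s^{1/s}$, then $g_{\lceil bn\rceil}(H)\le a_n(H)$ for every admissible $H$ with \eqref{reg} and all large $n$. If $b<\gamma_s^{1/s}$, there is a space $F_{\widetilde\omega}(\T^d)$ with \eqref{reg} for which this fails for all large $n$. For $s=1$ the critical factor is $\pi$.
\end{remark}

\section{Sobolev spaces}\label{sobolev}

\subsection{Dominating mixed smoothness}

For $0<r<\infty$ let
\[
\omega_{s,r}(\bk)=\prod_{j=1}^d(1+|k_j|^r)^{s/r},\qquad\omega_{s,\infty}(\bk)=\prod_{j=1}^d\max(1,|k_j|)^s ,
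\]
and $H^{s,r}_{\mix}(\T^d)=F_{\omega_{s,r}}(\T^d)$. It is proved in \cite{KSU15}, see also \cite[Proposition 4.2]{NNS}, that
\begin{equation}\label{ksu}
a_n\big(H^{s,r}_{\mix}(\T^d)\big)\sim\Big(\frac{2^d}{(d-1)!}\Big)^sn^{-s}(\ln n)^{s(d-1)} .
\end{equation}

\begin{theorem}\label{thm-mix}
Let $d\in\N$, $s>1/2$ and $0<r\le\infty$.

{\rm (i)} We have
\[
\limsup_{n\to\infty}\frac{g_n(H^{s,r}_{\mix}(\T^d))}{n^{-s}(\ln n)^{s(d-1)}}\le\gamma_s\Big(\frac{2^d}{(d-1)!}\Big)^s .
\]

{\rm (ii)} Let $\mathcal N$ be the set of all equivalent Hilbert norms on $H^{s,r}_{\mix}(\T^d)$ for which $a_n\,n^s(\ln n)^{-s(d-1)}$ converges. Then
\[
\sup_{\mathcal N}\ \liminf_{n\to\infty}\frac{g_n}{a_n}=\sup_{\mathcal N}\ \limsup_{n\to\infty}\frac{g_n}{a_n}=\gamma_s .
\]
Both suprema remain the same if only translation invariant norms are admitted.
\end{theorem}

\begin{proof}
By \eqref{ksu}, every norm in $\mathcal N$ satisfies \eqref{reg}. So part (i) and the upper bound in (ii) follow from Theorem \ref{thm-asym}.

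For the lower bound we check the assumptions of Theorem \ref{thm-sharp}. The quotient $\omega_{s,r}(\bk+\be_1)/\omega_{s,r}(\bk)$ depends only on $k_1$ and tends to $1$ as $|k_1|\to\infty$, which is \eqref{slow1}. The set in \eqref{slow2} has at most $2K+1$ elements if $d=1$. If $d\ge2$, it has $O(T^{1/s}(\ln T)^{d-2})$ elements, by \eqref{ksu} in dimension $d-1$. On the other hand, $N_{\omega_{s,r}}(T)$ is of order $T^{1/s}(\ln T)^{d-1}$. Finally, $\chi$ is periodic and positive, so $\widetilde\omega$ defines an equivalent norm.
\end{proof}

\begin{remark}
The unit ball of the weighted Wiener algebra $\mathcal A^{s,r}_{\mix}(\T^d)$, defined by $\sum_\bk\omega_{s,r}(\bk)|\hat f(\bk)|\le1$, is contained in that of $H^{s,r}_{\mix}(\T^d)$. So for $s>1/2$ the bound in (i) also holds for its linear sampling numbers. By \cite{NNS}, the asymptotic constant of its approximation numbers is smaller than this bound by the factor $\gamma_s(1+\frac1{2s})^s$, which does not depend on $d$.
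\end{remark}

\subsection{Isotropic smoothness}

Let $H^{s,r}(\T^d)$ be the space with weight $(1+\sum_j|k_j|^r)^{s/r}$, modified as usual for $r=\infty$. By \cite{KSU14}, $a_n(H^{s,r}(\T^d))\sim\operatorname{vol}(B_r^d)^{s/d}\,n^{-s/d}$, where $B_r^d$ is the unit ball of $\ell_r^d$.

\begin{cor}
Let $d\in\N$, $s>d/2$ and $0<r\le\infty$. Then
\[
\limsup_{n\to\infty}\,n^{s/d}g_n(H^{s,r}(\T^d))\le\gamma_{s/d}\operatorname{vol}(B_r^d)^{s/d}.
\]
Taken over all equivalent Hilbert norms for which $n^{s/d}a_n$ converges, the suprema of $\liminf g_n/a_n$ and of $\limsup g_n/a_n$ both equal $\gamma_{s/d}$.
\end{cor}

\begin{proof}
Condition \eqref{reg} holds with $s/d$ in place of $s$. For $|k_1|\ge2$ the quotient in \eqref{slow1} lies between $1$ and $(|k_1+1|/|k_1|)^s$. The set in \eqref{slow2} has $O(T^{(d-1)/s})$ elements, while the counting function is of order $T^{d/s}$. Now apply Theorems \ref{thm-asym} and \ref{thm-sharp}.
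\end{proof}

\end{document}
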